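\documentclass{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}} \def\tr{\mathop{\rm tr}\nolimits} \def\M{{\cal M}} \def\G{{\cal G}}
\begin{document}
\title{Optimal Ellipticity for Singular Solutions of Hessian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We consider equations
$$F(D^2u)=0\leqno(1)$$
in the unit ball $B\subset\R^n$. We say that $F$ has {\it ellipticity ratio at most $K$} if, after multiplication by a positive constant,
$$\tr N\le F(M+N)-F(M)\le K\tr N\leqno(2)$$
for all symmetric $M$ and all $N\ge0$. Thus $K=1$ corresponds to the Laplacian. Equation (1) is {\it Hessian} if $F(M)$ depends only on the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $M$.

Viscosity solutions of (1) are $C^{1,\varepsilon}$ with $\varepsilon=\varepsilon(n,K)>0$, see [CC]. Nadirashvili and Vl\u adu\c t [NV1] showed that $\varepsilon$ can be arbitrarily small even for Hessian equations. They found a cubic form $P_{12}$ on $\R^{12}$ such that, for every $\delta\in[0,1)$, the function $P_{12}/|x|^{1+\delta}$ solves a uniformly elliptic Hessian equation with Lipschitz $F$. The dimension was lowered to five in [NTV] for $\delta=0$, and in [NV2] for all $\delta$ and with smooth $F$. Without the Hessian condition, Kim [Ki] has recently obtained singular solutions in $\R^4$, including a logarithmic singularity with analytic $F$.

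These results do not determine the ellipticity ratio which a singularity of order $2-\delta$ requires. In [NV1] and [NV2] ellipticity is deduced from a bound on the ratio of the extreme eigenvalues of differences of Hessians. The bounds are
$$\frac{26+3\delta-\delta^2}{1-\delta}\ \hbox{ in }\R^{12},\qquad \frac{1000(1+\delta)(3-\delta)}{3(1-\delta)^2}\ \hbox{ in }\R^5 .$$
For $\delta=0$ Chu [Ch] obtains $K=49$ in $\R^5$, with a functional which is not required to be Hessian.

Our aim is to find the best ratio. We identify $\R^5$ with the traceless symmetric $3\times3$ matrices, $|x|^2=\tr x^2$. Then $P(x)=3\sqrt6\det x$ is the Cartan cubic used in [NTV, NV2]. A function on $\R^5$ is called {\it Cartan-symmetric} if, like $P/|x|^{1+\delta}$, it is odd and invariant under conjugation by $SO(3)$. Functions on $\R^5$ are regarded as functions on $\R^5\times\R^{n-5}$ when $n>5$.

\bigskip
{\bf Theorem 1.1.} {\it For every $\delta\in[0,1)$ there are a number $K(\delta)$ and a non-zero Cartan-symmetric function $u_\delta\in C^2(\R^5\setminus\{0\})$, homogeneous of order $2-\delta$, with the following property. For every $n\ge5$ the function $u_\delta$ is a viscosity solution in $\R^n$ of the Hessian equation
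$$F_K:=\lambda_1+\lambda_2+K(\lambda_3+\dots+\lambda_{n-2})+\lambda_{n-1}+\lambda_n=0\leqno(3)$$
with ellipticity ratio $K=K(\delta)$. One has
$$\frac{(1+\delta)(8-\delta)}{2(1-\delta)}\le K(\delta)-1\le\frac{(1+\delta)(8-\delta)}{1-\delta},\qquad \lim_{\delta\to1}(1-\delta)K(\delta)=14 .$$
In particular $K(0)\le9$, and $K(\delta)<14/(1-\delta)$ for all $\delta$.}

\bigskip
Being odd, $u_\delta$ is not $C^2$ even for $\delta=0$. In $\R^5$ equation (3) is also an Isaacs equation, namely
$$\sup_{\dim V=3}\ \inf_{e\in V,\,|e|=1}\big(\Delta u+(K-1)u_{ee}\big)=0 .$$

For solutions with these symmetries the number $K(\delta)$ is exactly optimal, for each $\delta$ and among all Hessian equations.

\bigskip
{\bf Theorem 1.2.} {\it Let $v$ be a Cartan-symmetric viscosity solution in $B\subset\R^5$ of a Hessian equation with ellipticity ratio at most $K$, where $K\le K(\delta)$. Then $v=O(|x|^{2-\delta})$. If moreover $v$ is non-zero and homogeneous of order $2-\delta$, then $K=K(\delta)$ and $v$ is a multiple of $u_\delta$.}

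\bigskip
The rate $1/(1-\delta)$ cannot be improved by changing the dimension, the cubic form or the symmetry group, even if the Hessian condition is dropped.

\bigskip
{\bf Theorem 1.3.} {\it Let $n\ge2$, $0\le\delta<1$, and let $v\ne0$ be a viscosity solution of $(1)$, homogeneous of order $2-\delta$, where $F$ is any functional satisfying $(2)$.

$(i)$ If $v=Q/|x|^{1+\delta}$ for a cubic form $Q$, then $(n-1)(1-\delta)K\ge4$.

$(ii)$ If $v$ is invariant under a group of rotations $e^{tJ}$ and $J\nabla v\not\equiv0$, then $(n-1)(1-\delta)K\ge1$.}

\bigskip
The functional can be made real analytic with no loss in the ratio.

\bigskip
{\bf Theorem 1.4.} {\it For $n\ge5$ and $0<\delta<1$ there is a Hessian functional $F$, real analytic on the whole space of symmetric matrices and with ellipticity ratio at most $K(\delta)$, for which $(1)$ has a viscosity solution $v$ in $B$ with
$$c|u_\delta|\le|v|\le4c|u_\delta|$$
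for some $c>0$. In particular $v$ is not $C^{1,\gamma}$ near the origin for any $\gamma>1-\delta$.}

\bigskip
In five dimensions the analytic equation can be taken to be a perturbation of the special Lagrangian equation.

\bigskip
{\bf Corollary 1.1.} {\it For $0<\varepsilon<1/8$ the equation
$$\sum_{i=1}^5\arctan\big(\lambda_i(D^2v)+\varepsilon\Delta v\big)=0$$
is equivalent to a real analytic Hessian equation with ellipticity ratio at most $1+1/\varepsilon$. It has a viscosity solution in $B\subset\R^5$ which is not $C^{1,1}$ near the origin.}

\bigskip
Two questions are not settled here. We do not prove the lower bound of Theorem 1.3 for arbitrary solutions. Nor do we decide whether Hessian equations have solutions with unbounded second derivatives in dimensions three and four; Remark 4.1 shows that the four-dimensional analogue of our construction gives none.

\medskip
Section 2 contains the preliminary facts. Theorems 1.1--1.4 are proved in Sections 3--6, respectively.

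The argument for the first two theorems runs as follows. An odd solution of any Hessian equation with ratio $K$ satisfies one extremal inequality, which involves only the sums $\lambda_i+\lambda_{n+1-i}$. A Cartan-symmetric function vanishes on $\{P=0\}$. Its order at the origin is therefore controlled by a positive homogeneous solution of the extremal equation in the cone $\{P>0\}$. We construct such a solution by a fixed point argument. The main point is that it satisfies $\lambda_1+\lambda_5\le0$, $\lambda_2+\lambda_4\le0$ and $\lambda_3>0$. These signs turn the extremal equation into the odd equation (3), so that the solution extends to the whole space.

Positive homogeneous solutions in cones are studied in general in [ASS], and weighted sums of eigenvalues such as (3) in [FV]. The reduction to an ordinary differential equation along Cartan's foliation is used in [BOS] for the special Lagrangian equation.

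\section{Ellipticity}

Put $\chi(t)=\max(t,Kt)$ and let $\M_K(M)=\sum\chi(\lambda_i(M))$ be Pucci's operator. It satisfies (2), and (2) implies $F(M)-F(M')\le\M_K(M-M')$. Differential inequalities are understood in the viscosity sense. We use the unique solvability of the Dirichlet problem in $B$, the weak and strong maximum principles and Hopf's lemma [CC, CIL]. We also use the following facts.

\medskip
(a) A solution $v$ of (1) is $C^1$, and $\M_K(D^2v_e)\ge0$ for every directional derivative $v_e$ [CC, Section 5.3].

(b) If $\M_K(D^2f)$ is bounded below in a ball and $f$ has a strict maximum at its centre, then $f$ is touched from above by affine functions on a set of positive measure [CC, Theorem 3.2].

(c) If $\M_K(D^2f)\ge0$ and $\M_K(D^2(-f))\ge0$, then at almost every point $f$ is touched by paraboloids from both sides, and so is differentiable [CC, Section 7.2].

\medskip
Define
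$$\G_K(M)=\frac12\sum_{i=1}^n\chi\big(\lambda_i(M)+\lambda_{n+1-i}(M)\big).$$
For $N\ge0$ the numbers $\lambda_i(M+N)-\lambda_i(M)$ are non-negative with sum $\tr N$. Hence $\G_K$ and $F_K$ satisfy (2). Both are positively homogeneous, and $F_K$ is odd.

\bigskip
{\bf Lemma 2.1.} {\it Let $v$ solve a Hessian equation satisfying $(2)$, and let $v\circ O=-v$ for some $O\in O(n)$. Then $\G_K(D^2v)\ge0$ and $\G_K(D^2(-v))\ge0$.}

\medskip
{\em Proof.} Both $v$ and $-v$ are solutions. If a test function with Hessian $M$ touches one of them from above, then $F(M)\ge0\ge F(-M)$. The matrices $M$ and $-M$ are conjugate to $D={\rm diag}(\lambda_i)$ and $D'={\rm diag}(-\lambda_{n+1-i})$. Thus
$$0\le F(D)-F(D')\le\M_K(D-D')=2\G_K(M).$$

\medskip
From now on
$$\alpha=2-\delta,\qquad\beta=1-\delta,\qquad A=18-\alpha(\alpha+3)=(1+\delta)(8-\delta)\in[8,14).$$
Every unit vector of $\R^5$ is conjugate to exactly one of the matrices
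$$x(s)=\sqrt{2/3}\ {\rm diag}\big(\sin(s+\pi/3),\,-\sin s,\,\sin(s-\pi/3)\big),\qquad|s|\le\pi/6,$$
and $P(x(s))=\sin3s$. The matrix $-x(s)$ is conjugate to $x(-s)$, so Cartan-symmetric functions vanish on $\{P=0\}$. The cone $\Omega=\{P>0\}$ is connected, and its boundary is smooth away from the origin.

\bigskip
{\bf Lemma 2.2.} {\it Let $u=|x|^\alpha g(s)$. For $|s|<\pi/6$ the spectrum of $D^2u(x(s))$ consists of the three numbers $\alpha g-g'\tan(s+j\pi/3)$, $j=0,\pm1$, and the two eigenvalues of
$$\begin{pmatrix}\alpha\beta g&\beta g'\\ \beta g'&g''+\alpha g\end{pmatrix}.$$
If $g(s)=G(t)$ with $t=\sin3s$, then at this point}
$$\Delta u=g''-3g'\tan3s+\alpha(\alpha+3)g=9\big((1-t^2)G'\big)'+\alpha(\alpha+3)G .$$

{\em Proof.} The gradient at $x=x(s)$ is the diagonal matrix $p=\alpha g\,x(s)+g'x'(s)$. By invariance, $D^2u$ maps $[S,x]$ to $[S,p]$ for every skew-symmetric $S$. Hence the three off-diagonal directions are eigenvectors, with eigenvalues $(p_i-p_j)/(x_i-x_j)$. The differences of the entries of $x(s)$ are $\sqrt2\cos(s+j\pi/3)$, $j=0,\pm1$, which gives the first three numbers. The $2\times2$ matrix is the Hessian on the plane of diagonal matrices, in the polar coordinates $(|x|,s)$. The last formula follows from $\sum_j\tan(s+j\pi/3)=3\tan3s$.

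\section{Singular solutions}

Theorem 1.1 follows from the next statement.

\bigskip
{\bf Proposition 3.1.} {\it There are $\mu\in[A/2,A]$ and a Cartan-symmetric function $u\in C^2(\R^5\setminus\{0\})$, homogeneous of order $\alpha$, such that $\max_{|x|=1}u=1$, $\nabla u\ne0$ for $x\ne0$, and in $\Omega$
$$u>0,\qquad\Delta u+\frac\mu\beta\lambda_3=0,$$
$$\lambda_3>0,\qquad\lambda_2+\lambda_4\le0,\qquad\lambda_1+\lambda_5\le0,\leqno(4)$$
where $\lambda_i=\lambda_i(D^2u)$. Moreover $\mu\to14$ as $\delta\to1$.}

\bigskip
{\em Proof of Theorem 1.1.} Put $u_\delta=u$ and $K(\delta)=1+\mu/\beta$. By oddness and continuity, $\Delta u+(K(\delta)-1)\lambda_3=0$ and $\lambda_2\ge0\ge\lambda_4$ throughout $\R^5\setminus\{0\}$. Adding $n-5$ zeros to the spectrum therefore changes neither the two largest nor the two smallest eigenvalues. So (3) holds classically outside $\{0\}\times\R^{n-5}$.

Let a $C^2$ function touch $u$ from above at a point of this subspace, which we may take to be the origin. Its gradient there is zero. For $\delta>0$ this is impossible, since $u$ has order less than two and takes positive values. For $\delta=0$, homogeneity shows that its quadratic Taylor polynomial $Q$ satisfies $Q\ge u$ everywhere. As $u$ is odd, $Q\ge|u|\ge0$, and so $F_K(D^2Q)\ge0$. Test functions from below are treated in the same way. This proves the theorem.

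\bigskip
We obtain $u$ from a linear eigenvalue problem. Let ${\cal L}\subset L^2(0,1)$ be the set of functions $\ell$ with $1\le\ell\le2$. For $\ell\in{\cal L}$ there is a unique pair $(\mu,G)$, with $G$ continuous on $[0,1]$ and positive on $(0,1]$, such that $G(0)=0$, $G(1)=1$ and
$$9(1-t^2)G'(t)=\int_t^1mG,\qquad m=\alpha(\alpha+3)+\mu\ell .\leqno(5)$$
Indeed, $((1-t^2)G')'$ is the Laplacian on $S^2$ of a function of the height $t$, and the first Dirichlet eigenvalue of $-9\Delta$ on the hemisphere is $18>\alpha(\alpha+3)$. So we can take the first eigenvalue $\mu>0$ and the first eigenfunction of $-9\Delta-\alpha(\alpha+3)$ with weight $\ell$. For two pairs, integration of the derivative of $(1-t^2)(G'\tilde G-G\tilde G')$ gives $\mu=\tilde\mu$, and then $G=\tilde G$.

By (5), $G'>0$ on $[0,1)$. The estimates we need are collected in the following lemma, whose proof closes the section.

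\bigskip
{\bf Main Lemma 3.1.} {\it Let $\ell\in{\cal L}$, and put
$$q=\frac{tG'}G,\qquad E=9q-\mu-\frac{\alpha(\alpha+3)}2 .$$
Then $\int_0^1(A-\mu\ell)\,tG\,dt=0$, so that $A/2\le\mu\le A$, and for $0<t<1$}
$$\frac12<q<2,\qquad E\le\frac78,\qquad E\le q\sqrt{1-t^2}.$$

\medskip
{\em Proof of Proposition 3.1.} Given $\ell\in{\cal L}$, put $t=\sin3s$ for $0<s<\pi/6$, and
$$g(s)=G(t),\qquad w=g'/g=3q\cot3s,\qquad\theta=w\tan s .$$
From $\sin3s\le3\tan s\le\tan3s$ we get $q\sqrt{1-t^2}\le\theta\le q$. In particular $E\le\theta$. Equation (5) reads $g''/g=9q-m$. By Lemma 2.2 the eigenvalues of $D^2(|x|^\alpha g)$, divided by $g$, are
$$y_j=\alpha-w\tan(s+j\pi/3),\quad j=0,\pm1,$$
and the eigenvalues $\nu_+\ge\nu_-$ of $Z_{\ell(t)}$, where
$$Z_l=\begin{pmatrix}\alpha\beta&\beta w\\ \beta w&\kappa_l\end{pmatrix},\qquad\kappa_l=9q-\alpha(\alpha+2)-\mu l .$$
Note that $y_0=\alpha-\theta$. Since $\alpha(3-\alpha)\ge2$,
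$$\tr Z_l=E-\frac{\alpha(3-\alpha)}2-\mu(l-1)\le E-1-\mu(l-1).\leqno(6)$$

\medskip
{\em Step 1: a fixed point.} For fixed $t$ the function
$$\Psi(l)=\beta^{-1}\min\{y_0,\lambda_1(Z_l)\}$$
is continuous and non-increasing. So there is exactly one $l\in[1,2]$ with
$$l=\max\{1,\min\{2,\Psi(l)\}\}.$$
It depends continuously on $(t,q(t),\mu)$, and we denote it by $(T\ell)(t)$. This defines $T:{\cal L}\to{\cal L}$.

Let $\ell_k\to\ell$ weakly. The corresponding $\mu_k$ are bounded, the $G_k$ are uniformly Lipschitz by (5), and $G_k\ge t^2$ since $q<2$. Every limit point of $(\mu_k,G_k)$ solves (5), hence equals $(\mu,G)$. By (5) again $q_k\to q$ pointwise. Thus $T\ell_k\to T\ell$ pointwise and in $L^2$. So $T$ is continuous and compact, and Schauder's theorem gives a fixed point $\ell$, which is continuous on $(0,1)$. We keep this $\ell$ from now on.

\medskip
{\em Step 2: the truncation is inactive.} By (6), $g''+g\le g''+\alpha^2g=g\tr Z_\ell<0$. The identity
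$$(1-\theta)\,g(s)\cos s=-\int_0^s(g''+g)(\sigma)\sin\sigma\,d\sigma\leqno(7)$$
then gives $\theta\le1$, that is, $y_0\ge\beta$. Also $\nu_+\ge\alpha\beta$. Hence $\Psi(\ell)\ge1$.

Suppose that $\Psi(\ell)>2$ at some point. At this point $\ell=2$ and $\theta<1-\beta$, and (6) gives $\kappa_2\le-\mu-\alpha\beta$. Since $9q>3$, on the whole interval we have
$$-(g''+g)/g=m-9q-1\le2\mu+\beta(\alpha+4).$$
As $g$ is increasing, (7) yields
$$(1-\theta)\cot^2s\le\big(2\mu+\beta(\alpha+4)\big)\frac{\cos s}{1+\cos s}\le\mu+\beta(\alpha+2)\le2\beta-\kappa_2 .$$
Using $\beta<1-\theta$ and $\theta^2<1-\beta$ we obtain
$$\beta w^2=\beta\theta^2\cot^2s\le(1-\beta)(2\beta-\kappa_2).$$
The matrix $2\beta I-Z_2$ has the positive diagonal entries $\beta(1-\beta)$ and $2\beta-\kappa_2$, and we have just shown that its determinant is non-negative. Hence $\nu_+\le2\beta$, a contradiction. Therefore
$$\beta\ell=\min\{y_0,\nu_+\}.\leqno(8)$$

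\medskip
{\em Step 3: the order of the eigenvalues.} The numbers $y_{-1}\ge y_0$ and $\nu_+$ are positive. By the Main Lemma and (6),
$$y_{-1}+y_1=2\alpha-9q+\theta\le2\alpha-8q<0,\qquad\nu_++\nu_-\le E-1<0,$$
$$y_0+\nu_-=y_0-\nu_++\tr Z_\ell\le\alpha-\theta-\alpha\beta+E-1=E-\theta-\beta^2<0 .$$
So $y_1$ and $\nu_-$ are negative, and the middle one of the five numbers is $\min\{y_0,\nu_+\}$. The two largest are $y_{-1}$ and $\max\{y_0,\nu_+\}$; they do not exceed $|y_1|$ and $|\nu_-|$, respectively. This proves (4) for $0<s<\pi/6$. By (8), $\lambda_3=\beta\ell g$, while $\Delta u=-\mu\ell g$ by (5). This is the required equation.

\medskip
{\em Step 4: the end points.} As $t\to0$ we have $mG\to0$, hence $G''\to0$. So the odd extension of $G$ is $C^2$ on $(-1,1)$, and $G'(0)>0$. As $t\to1$ we have $w\to0$ and $\kappa_\ell<0$, so $y_0\to\alpha$, $\nu_+\to\alpha\beta$ and $\ell\to\alpha$. By (5), $G'\to m(1)/18$, and $(1-t^2)G''=2tG'-mG/9\to0$.

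Put $u=|x|^\alpha G(t)$ with $t=P(x)/|x|^3$. It is $C^1$. The only term of $D^2u$ containing $G''$ is $|x|^\alpha G''\,\nabla t\otimes\nabla t$, and $|\nabla t|^2=9(1-t^2)/|x|^2$. Thus $D^2u$ extends continuously across the submanifolds $\{t=\pm1\}$, and $u\in C^2(\R^5\setminus\{0\})$. The equation and (4) extend to all of $\Omega$ by continuity, since $\lambda_3\ge\beta u/|x|^2$. The gradient is non-zero on $\{u\ne0\}$ by Euler's identity, and on $\{u=0\}\setminus\{0\}$ because $G'(0)>0$.

\medskip
{\em Step 5: the limit.} We have $(\nu_+-\alpha\beta)(\nu_+-\kappa_\ell)=\beta^2w^2$, and $\kappa_\ell\le-1/8$ by (6). Hence $1\le\ell\le\alpha+8\beta w^2$, where $w\le6\cot3s$. So $\ell\to1$ pointwise as $\delta\to1$. Since $t^2\le G\le1$ and $\mu\int\ell\,tG=A\int tG$, we get $\mu\to14$. The proposition is proved.

\bigskip
{\em Proof of Main Lemma 3.1.} The function $W=9(1-t^2)(tG'-G)$ vanishes at $t=0$ and $t=1$, and (5) gives $W'=(A-\mu\ell)\,tG$. This proves the first assertion. Put
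$$a=A-\mu\ge0,\qquad b=2\mu-A\ge0,\qquad z=\frac{1-t^2}{t^2},\qquad D=9(q-1).$$
Then
$$2a+b=A<14,\qquad-b\le A-\mu\ell\le a,\qquad E=D-\frac b2,\qquad W=(1-t^2)GD .$$
Integrating $W'$ over $[0,t]$, and using that $G$ increases, we get
$$-\frac b{2z}\le D\le\frac a{2z}.\leqno(9)$$
Assume for the moment that $q\le2$ on $[t,1)$. Then $G(\sigma)\le G(t)\sigma^2/t^2$ for $\sigma\ge t$, and integration over $[t,1]$ gives
$$-\frac{a(2+z)}4\le D\le\frac{b(2+z)}4 .\leqno(10)$$

Suppose $E>0$. By (10), $b\ge4E/z$. By (9), $E+b/2\le(14-b)/(4z)$. Eliminating $b$ we find
$$E\le\frac{7z}{2(1+z)^2}=\frac72\,t^2(1-t^2)\le\frac78 .\leqno(11)$$
So, whatever the sign of $E$, we have $D=E+b/2<8$, that is, $q(t)<2$. Now (5) gives $\limsup_{t\to1}q\le(18+b)/18<2$. If $q$ took the value $2$, the largest $t$ with $q(t)=2$ would contradict what has just been shown. Thus $q<2$, and (10), (11) hold on all of $(0,1)$.

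Suppose again $E>0$, and write $x=t^2$. We have
$$9q=9+E+\frac b2\ge9+E\,\frac{1+x}{1-x},$$
so by (11)
$$(1-x)\frac qE\ge\frac2{7x}+\frac{1+x}9\ge\frac13+\frac34(1-x)\ge\sqrt{1-x}.$$
The middle inequality holds because $\frac2{7x}+\frac{31x}{36}\ge2\sqrt{31/126}>\frac{35}{36}$. Hence $E\le q\sqrt{1-t^2}$, which is trivial when $E\le0$.

Finally, if $D<0$, then (9) and (10) give
$$14>2a+b\ge|D|\Big(\frac8{2+z}+2z\Big)\ge4|D| .$$
Hence $q>11/18$, and the lemma is proved.

\section{The optimal constant}

{\em Proof of Theorem 1.2.} Let $u=u_\delta$. By (4), in $\Omega$ we have
$$\G_K(D^2u)=\Delta u+(K-1)\lambda_3=(K-K(\delta))\lambda_3\le0 .\leqno(12)$$
The function $v$ is locally Lipschitz and vanishes on $\partial\Omega$, while $\nabla u\ne0$ on $\partial\Omega\setminus\{0\}$. So $|v|\le Cu$ on the boundary of $\Omega\cap B_{1/2}$ for some $C$. By Lemma 2.1 and (12), $\M_K(D^2(\pm v-Cu))\ge0$ in this domain. The maximum principle and oddness give $|v|\le C|u|$ in $B_{1/2}$, which is the first assertion.

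Let now $v\ne0$ be homogeneous of order $\alpha$. Changing its sign if necessary, we may assume that $c=\sup_\Omega v/u$ is positive; we know that it is finite. Put $h=v-cu\le0$. If $\varphi$ touches $h$ from above at a point of $\Omega$, then by Lemma 2.1 and (12)
$$0\le\G_K(cD^2u+D^2\varphi)\le c(K-K(\delta))\lambda_3(D^2u)+\M_K(D^2\varphi).\leqno(13)$$
In particular $\M_K(D^2h)\ge0$. Suppose $h\not\equiv0$. The strong maximum principle and Hopf's lemma then give $h\le-\eta u$ on $\Omega\cap\{|x|=1/2\}$ for some $\eta>0$. By homogeneity this holds in all of $\Omega$, contrary to the choice of $c$. Hence $v=cu$. Taking $\varphi=0$ in (13) and using $\lambda_3>0$ we get $K=K(\delta)$. The theorem is proved.

\medskip
In particular, $K(\delta)$ and $u_\delta$ do not depend on the fixed point chosen in Section 3.

\bigskip
{\em Remark 4.1.} In $\R^4={\bf C}^2$ a nodal hypersurface is forced by the symmetries
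$$v(e^{ibt}z_1,e^{iat}z_2)=v(z_1,z_2)=-v(\bar z_1,\bar z_2),$$
where $a,b$ are coprime positive integers. However, a solution of a uniformly elliptic Hessian equation with these symmetries is $O(|z|^2)$.

To see this, put $h=|z_1||z_2|\sin(a\arg z_1-b\arg z_2)$. The function $v$ vanishes on $\{h=0\}$ and is locally Lipschitz. Rotating the smaller coordinate, we get $|v|\le C|h|$ on $\partial B_{1/2}$. Where $h>0$, the two diagonal $2\times2$ blocks of $D^2h$ are non-positive: their eigenvalues are $0$, $(1-a^2)h/|z_1|^2$ and $0$, $(1-b^2)h/|z_2|^2$. The off-diagonal part has a spectrum symmetric about zero. So $\G_K(D^2h)\le0$ in $\{h>0\}$, and Lemma 2.1 gives $|v|\le C|h|$ in $B_{1/2}$.

\section{Other cubic forms and other groups}

Here we prove Theorem 1.3. We extend $v$ to $\R^n$ by homogeneity. Its derivatives are homogeneous of order $\beta$, so the inequality in (a) holds in $\R^n$. We also use
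$$\M_K(D^2|x|^\beta)\le(n-1)K\beta|x|^{\beta-2},\qquad\M_K(M-N)\le\M_K(M)-\tr N\quad(N\ge0).\leqno(14)$$

{\em Proof of $(i)$.} Choose $e$ with $v_e\not\equiv0$. Then $v_e=|x|^{\beta-4}R$ for a quartic form $R$. Since $v_e(0)=0$, the strong maximum principle shows that $R$ changes sign. Let its maximum $R_+>0$ and its minimum $R_-<0$ on the unit sphere be attained at $x_+$ and $x_-$.

The function $R_+|x|^\beta-v_e$ has a minimum at $x_+$. Its Hessian $N$ there is non-negative, and (a) and (14) give $\tr N\le(n-1)K\beta R_+$. The same argument applies to $-v_e$ at $x_-$. Parametrize a great circle through $x_\pm$ by arc length $\phi$, so that these points correspond to $\phi=\pm a/2$. Along the circle we obtain
$$R''(-a/2)-R''(a/2)\le(n-1)K\beta(R_+-R_-).\leqno(15)$$

The odd part of $R(\phi)$ has the form $S=c_1\sin2\phi+c_2\sin4\phi$, and $S'(a/2)=0$. Hence $(c_1,c_2)=c\,(-2\cos2a,\cos a)$ for some $c$, and
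$$S(a/2)=2c\sin^3a,\qquad-S''(a/2)=8c\,(1+2\cos^2a)\sin a .$$
Since $2S(a/2)=R_+-R_->0$, it follows that $-S''(a/2)\ge4S(a/2)$. The left side of (15) is $-2S''(a/2)$, so it is at least $4(R_+-R_-)$. This proves $(i)$.

\bigskip
{\em Proof of $(ii)$.} Split $\R^n$ orthogonally into $\ker J$ and $J$-invariant planes. On the planes along which $v$ is constant we may replace $J$ by zero; by hypothesis some plane remains. After normalizing, $\|J\|=1$, and there are orthonormal vectors $e_1$ and $e_2=Je_1$ such that $\zeta=v_{e_1}+iv_{e_2}$ is not identically zero and
$$\zeta(e^{tJ}x)=e^{it}\zeta(x).\leqno(16)$$
The function $|\zeta|$ is a supremum of directional derivatives, so $\M_K(D^2|\zeta|)\ge0$. Let its maximum $L>0$ on the unit sphere be attained at $x_0$.

For small $\rho>0$ the function $|\zeta|-L|x|^\beta-\rho|x-x_0|^2$ has a strict maximum at $x_0$. By (b) and (c) there is a point $y\in B_\rho(x_0)$ at which $\zeta$ is differentiable and $|\zeta|$ is touched from above by
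$$\varphi=L|x|^\beta+\rho|x-x_0|^2+\hbox{an affine function}.$$
Rotate the pair $e_1,e_2$ in its plane so that $\zeta(y)>0$, and put $p=\nabla v_{e_2}(y)$. By (16), $p\cdot Jy=\zeta(y)$, whence $|p|\ge\zeta(y)/|y|$. Near $y$ we have
$$v_{e_1}\le\sqrt{\varphi^2-v_{e_2}^2}=\varphi-\frac{(p\cdot(x-y))^2}{2\zeta(y)}+o(|x-y|^2),$$
with equality at $y$. So (a) and (14) give
$$0\le(n-1)K\beta L|y|^{\beta-2}+2nK\rho-\frac{\zeta(y)}{|y|^2}.$$
Letting $\rho\to0$ we obtain $(n-1)K\beta\ge1$.

\section{Analytic functionals}

The singularity of $u_\delta$ survives every bounded odd Hessian perturbation of the equation which keeps it uniformly elliptic.

\bigskip
{\bf Proposition 6.1.} {\it Let $n\ge5$, $0<\delta<1$ and $K\ge K(\delta)$. Let $F$ be an odd uniformly elliptic Hessian functional with $|F-F_K|\le C_0$. For large $c$, the solution $v$ of $(1)$ with $v=2cu_\delta$ on $\partial B$ satisfies $\nabla v(0)=0$ and $|v|\ge c|u_\delta|$ in $B$. If $K=K(\delta)$, then also $|v|\le4c|u_\delta|$.}

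\medskip
{\em Proof.} Write $u=u_\delta$, so that $|u|\le1$ in $B$. By uniqueness, $v$ is Cartan-symmetric in the first five variables. Hence $v=0$ on $\{u=0\}$ and $\nabla v(0)=0$.

Put $\gamma=2/\alpha\in(1,2)$. In $U=B\cap\{u>0\}$ consider
$$v_-=c(u+u^\gamma),\qquad v_+=2c(2u-u^\gamma).$$
On $\partial U$ we have $v_-\le v\le v_+$. The function $\gamma(\gamma-1)u^{\gamma-2}|\nabla u|^2$ is homogeneous of order zero. Since $\gamma<2$ and $\nabla u\ne0$ on the unit sphere of $\R^5$, it is bounded below in $U$ by some $\eta>0$.

Both $v_\pm$ are increasing functions of $u$. So $D^2v_\pm$ is a positive multiple of $D^2u$ plus a multiple of $\nabla u\otimes\nabla u$. In $U$ we have $F_K(D^2u)\ge0$ by (4), with equality if $K=K(\delta)$. Therefore (2) gives
$$F(D^2v_-)\ge c\eta-C_0,\qquad\hbox{and}\qquad F(D^2v_+)\le C_0-2c\eta\quad\hbox{if }K=K(\delta).$$
For $c>C_0/\eta$, comparison in $U$ gives $v\ge v_-\ge cu$, and $v\le v_+\le4cu$ if $K=K(\delta)$. Oddness completes the proof.

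\bigskip
{\em Proof of Theorem 1.4.} Let $F$ be the convolution of $F_{K(\delta)}$ with the probability density proportional to $\exp(-\tr M^2)$ on the symmetric matrices. It is real analytic, odd and Hessian, and it satisfies (2) with $K=K(\delta)$. As $F_{K(\delta)}$ is Lipschitz, $F-F_{K(\delta)}$ is bounded. So Proposition 6.1 applies.

\bigskip
{\em Proof of Corollary 1.1.} For a symmetric $5\times5$ matrix $M$ let $\omega(M)$ be the unique root of $\sum\arctan(\lambda_i-\omega)=0$. The left side is $\tr\arctan(M-\omega I)$, so $\omega$ is real analytic by the implicit function theorem. It is odd and non-decreasing, and $\omega(M+tI)=\omega(M)+t$. Hence $0\le\omega(M+N)-\omega(M)\le\tr N$ for $N\ge0$.

If $\lambda_3-\omega\ge\sqrt3$, three terms of the sum are at least $\pi/3$ and the other two exceed $-\pi/2$, which is impossible. By oddness, $|\omega-\lambda_3|<\sqrt3$.

Put $K=1+1/\varepsilon$ and $F(M)=\tr M+\omega(M)/\varepsilon$. This functional satisfies (2), differs from $F_K$ by a bounded function, and has the same sign as $\sum\arctan(\lambda_i+\varepsilon\tr M)$. Since $K>9$, Theorem 1.1 gives $K\ge K(\delta)$ for some $\delta>0$. By Proposition 6.1 there is a solution with $v(0)=0$, $\nabla v(0)=0$ and $|v|\ge c|u_\delta|$. It is not $C^{1,1}$ near the origin.

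\bigskip
\centerline{\bf REFERENCES}

\medskip\noindent [ASS] S. N. Armstrong, B. Sirakov, C. K. Smart, {\it Singular solutions of fully nonlinear elliptic equations and applications,} Arch. Ration. Mech. Anal. 205 (2012), 345--394.

\medskip\noindent [BOS] A. Bhattacharya, G. Orriols, A. Skorobogatova, {\it Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs,} arXiv:2608.27324.

\medskip\noindent [CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations,} Amer. Math. Soc., Providence, R.I., 1995.

\medskip\noindent [Ch] B. Chu, {\it Singular solutions from simple Euclidean Jordan algebras,} arXiv:2611.04378.

\medskip\noindent [CIL] M. G. Crandall, H. Ishii, P.-L. Lions, {\it User's guide to viscosity solutions of second order partial differential equations,} Bull. Amer. Math. Soc. 27 (1992), 1--67.

\medskip\noindent [FV] F. Ferrari, A. Vitolo, {\it Regularity properties for a class of non-uniformly elliptic Isaacs operators,} arXiv:1906.09778.

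\medskip\noindent [Ki] S. Kim, {\it Singular solutions for fully nonlinear elliptic PDE: four dimensions suffice,} arXiv:2612.22467.

\medskip\noindent [NTV] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it A non-classical solution to a Hessian equation from Cartan isoparametric cubic,} Adv. Math. 231 (2012), 1589--1597.

\medskip\noindent [NV1] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian fully nonlinear elliptic equations,} Adv. Math. 228 (2011), 1718--1741; arXiv:0805.2694.

\medskip\noindent [NV2] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian elliptic equations in five dimensions,} J. Math. Pures Appl. 100 (2013), 769--784; arXiv:1211.5812.

\end{document}
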